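\documentclass[12pt]{amsart}
\usepackage{amssymb,url}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\isom}{\cong}
\newcommand{\cyc}[1]{\tfrac{1}{#1}\Z/\Z}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Prescribing the period-index obstruction]
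{Prescribing the period-index obstruction on a genus one curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  O'Neil asked whether a genus one curve of period $n$ and index $nk$,
  over a number field $K$, always has a divisor class of degree $n$
  whose Brauer obstruction has order $k$. Shang and Niu found
  counterexamples with $n=8$ and $k=2$ over $\Q(\zeta_8)$. We show,
  for every $K$, that the answer is positive for all curves with given
  $n$ and $k$ exactly when $k$ is coprime to $n/k$, and for all curves
  with given Jacobian $E$ exactly when $E(K)=0$. We also determine
  which groups are relative Brauer groups of genus one curves with a
  given Jacobian.
\end{abstract}

\maketitle

\renewcommand{\arraystretch}{1.3}
\renewcommand{\theenumi}{\roman{enumi}}

\section*{Introduction}

The failure of a genus one curve $C$ over a number field $K$ to have a
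rational point is commonly measured by two integers. The \emph{period}
is the least positive degree of a Galois invariant divisor class, and
the \emph{index} is the least positive degree of a $K$-rational
divisor. If the period is $n$, then the index is $nk$ for some divisor
$k$ of $n$. Over a local field we would have $k=1$, by a theorem of
Lichtenbaum \cite{Li}. Over a number field, Cassels \cite{CaV} gave an
example with $k>1$, and Sharif \cite{Sh}, following Clark and Sharif
\cite{CS}, showed that every divisor of $n$ is possible.

The two integers differ because an invariant class need not contain a
rational divisor. There is an exact sequence
\begin{equation}
\label{picseq}
0 \to \Pic(C) \to \Pic(\Cbar)^{G_K} \stackrel{\delta}{\longrightarrow}
\Br(K) \to \Br(K(C)),
\end{equation}
and the image of $\delta$ is the \emph{relative Brauer group}
$\Br(C/K)$, studied for example in \cite{CK}. Let $E$ be the Jacobian
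of $C$. The invariant classes of degree $0$ are the points of $E(K)$.
Writing $\Br^0(C/K)$ for their image, as in \cite{St}, we obtain an
exact sequence
\begin{equation}
\label{brseq}
0 \to \Br^0(C/K) \to \Br(C/K) \to \Z/k\Z \to 0.
\end{equation}

The invariant classes $D$ of degree $n$ give the lifts of $C$ to
$H^1(K,E[n])$, and $\delta(D)$ is the \emph{period-index obstruction}
of the lift. O'Neil \cite{ON} observed that $k$ divides the order of
$\delta(D)$, and asked whether $D$ can be chosen so that equality
holds. If so, the index could be found by computing the order of the
obstruction for each of the finitely many lifts. An equivalent question
is whether~(\ref{brseq}) splits. Shang and Niu \cite{SN} recently
showed that it need not. Their curves are defined over $\Q(\zeta_8)$,
have period $8$ and index $16$, and have Jacobians with a rational
point of order $8$. As far as we know, the question has remained open
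over $\Q$, and for every odd period that is not squarefree.

We answer the question for each period and index, and for each
Jacobian, over every number field. The results are stated in
Section~\ref{sec:ob}. We find that counterexamples of period $n$ and
index $nk$ exist if and only if $k$ and $n/k$ have a common factor, and
we list the possible values of the least order of $\delta(D)$. We also
find that every elliptic curve with $E(K) \neq 0$ is the Jacobian of a
counterexample. This follows from a more precise statement. A choice of
$D$ identifies $\Pic(\Cbar)^{G_K}$ with $E(K) \oplus \Z$, and we prove
that, as $C$ varies, $\Pic(C)$ runs over all subgroups of finite index.
Here we make no assumption on $E$.

The proof has a local part and a global part. Each place of $K$ gives a
character of $E(K) \oplus \Z$, and $\Pic(C)$ is the intersection of
their kernels. In Section~\ref{sec:loc} we show that primes of good
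reduction supply all the characters we need. In Section~\ref{sec:glob}
we construct a global class with the chosen local behaviour, by
allowing it to ramify at some auxiliary primes. The difficulty is that
the obstruction is quadratic, so that Poitou--Tate duality does not
directly control it at these primes. A single unwanted invariant could
change $\Pic(C)$. We show that three auxiliary primes suffice, and that
the obstruction can be made to vanish at all three.

Ramification at primes chosen by the Chebotarev density theorem is also
the basis of the constructions in \cite{CS}, \cite{SN}, \cite{Sh}. Its
use together with global duality is familiar from the theory of
embedding problems, as is the device of letting the reciprocity law
take care of the last prime; see \cite[Chapter IX]{NSW}. Unlike
\cite{SN}, we do not write the obstruction in terms of Hilbert symbols,
and so we need neither rational torsion points nor roots of unity in
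$K$. Some examples over $\Q$ are given in Section~\ref{sec:ex}.

We put $G_F = \Gal(\Kbar/F)$ for $K \subset F \subset \Kbar$, and write
$T_pE$ for the Tate module. A character is a homomorphism to $\Q/\Z$.
Whenever we choose a prime $v$ of $K$, we also choose a place of
$\Kbar$ above it. We write $G_v \subset G_K$ for the decomposition
group, and $\Fr_v \in G_v$ for a Frobenius element. The notation
$q \,\|\, n$ means that $q>1$ is a prime power dividing $n$ and coprime
to $n/q$.

\section{The period-index obstruction}
\label{sec:ob}

Let $E$ be an elliptic curve over a number field $K$, and let
$n \ge 2$. We recall some facts from \cite{CFOSS} and \cite{ON}, which
hold equally over the completions of $K$. The Kummer exact sequence is
\[ 0 \to E(K)/nE(K) \stackrel{\kappa}{\longrightarrow} H^1(K,E[n]) \to
H^1(K,E)[n] \to 0. \]
The middle group classifies pairs $(C,D)$, where $C$ is a torsor under
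$E$ and $D$ is a Galois invariant divisor class of degree $n$. If
$Q \in C(\Kbar)$ is chosen so that $nQ$ belongs to $D$, then the class
$\xi$ of the pair is represented by $\sigma \mapsto \sigma Q - Q$. We
call $\xi$ a \emph{lift} of $C$. It is clear from this description that
$\xi + \kappa(P)$ corresponds to $(C,D+P)$ for all $P \in E(K)$.

The obstruction map is defined by $\Ob(\xi) = \delta(D)$. It commutes
with field extension, and vanishes on the image of $\kappa$. Its values
are killed by $n$, being classes of Brauer--Severi varieties of
dimension $n-1$. By \cite{Za} and \cite[Section 4]{ON} it satisfies
\begin{equation}
\label{quad}
\Ob(a \xi) = a^2 \Ob(\xi), \qquad
\Ob(\xi + \eta) = \Ob(\xi) + \Ob(\eta) + \xi \cup \eta,
\end{equation}
where $a \in \Z$, and the cup product is taken with respect to the Weil
pairing. We fix the sign of the Weil pairing so that this holds.

Now suppose that $C$ has period exactly $n$. Then
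$(P,j) \mapsto P + jD$ is an isomorphism
$E(K) \oplus \Z \isom \Pic(\Cbar)^{G_K}$. By~(\ref{quad}) we have
\[ \delta(P) = \Ob(\xi + \kappa(P)) - \Ob(\xi) = \xi \cup \kappa(P). \]
So the subgroup corresponding to $\Pic(C)$ is
\begin{equation}
\label{defN}
N(\xi) = \{ (P,j) \in E(K) \oplus \Z :
\xi \cup \kappa(P) + j \Ob(\xi) = 0 \}.
\end{equation}
It contains $nE(K) \oplus n\Z$, and the quotient of $E(K) \oplus \Z$ by
$N(\xi)$ is $\Br(C/K)$. The index of $C$ is $nk$, where $k\Z$ is the
projection of $N(\xi)$ to $\Z$. We write $m(C)$ for the least order of
the obstruction of a lift of $C$. O'Neil's question is whether
$m(C) = k$.

\begin{lemma}
\label{lem:nec}
Let $C$ have period $n$ and index $nk$, and put $m = m(C)$. Then
\begin{equation}
\label{nec}
k \mid m \mid n, \quad \text{and $k$ and $m$ have the same prime factors.}
\end{equation}
\end{lemma}

\begin{proof}
  The obstructions of the lifts of $C$ are the elements of $\Br(C/K)$
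  mapping to $1$ in~(\ref{brseq}). Their orders are therefore multiples
  of $k$, and they divide $n$. Let $\beta$ be one of order $m$. If $p$
  is a prime not dividing $k$, then subtracting from $\beta$ its
  $p$-primary part does not change its image in $\Z/k\Z$. So $p$ does
  not divide $m$, by minimality.
\end{proof}

Our first theorem says that there are no further restrictions.

\begin{theorem}
\label{thm:triples}
Let $K$ be a number field. There is an elliptic curve $E/K$ such that,
for all positive integers $k,m,n$ satisfying~(\ref{nec}) with
$n \ge 2$, there are infinitely many genus one curves $C/K$ with
Jacobian $E$, period $n$, index $nk$ and $m(C)=m$. We may take for $E$
any curve of positive rank such that, for each prime $p$, some element
of $G_K$ acts on $T_pE$ as $-1$.
\end{theorem}

\begin{corollary}
\label{cor:pairs}
Let $K$ be a number field and let $k \mid n$. The equality $m(C)=k$
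holds for all genus one curves $C/K$ of period $n$ and index $nk$ if
and only if $k$ is coprime to $n/k$. In particular, it holds for all
curves of period $n$ if and only if $n$ is squarefree.
\end{corollary}

\begin{proof}
  There is a solution of~(\ref{nec}) with $m \neq k$ precisely when
  some prime divides both $k$ and $n/k$.
\end{proof}

We next fix the Jacobian. We say that a subgroup
$N \subset E(K) \oplus \Z$ \emph{occurs in period $n$} if infinitely
many torsors under $E$ of period $n$ have a lift $\xi$ with
$N(\xi) = N$.

\begin{theorem}
\label{thm:subgroups}
Let $E$ be any elliptic curve over a number field $K$, and let
$N \subset E(K) \oplus \Z$ be a subgroup of finite index.
\begin{enumerate}
\item There is an integer $n_0 \ge 1$, each of whose prime factors
  divides the index of $N$, such that $N$ occurs in period $n$ for
  every multiple $n \ge 2$ of $n_0$.
\item Suppose that $n \ge 3$ is odd, and that the representation
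  $G_K \to \GL_2(\F_p)$ on $E[p]$ is surjective for each prime
  $p \mid n$. Then $N$ occurs in period $n$ if and only if it contains
  $nE(K) \oplus n\Z$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:brauer}
Let $B_0 \subset B$ be finite abelian groups. There is a torsor $C$
under $E$ with an isomorphism $\Br(C/K) \isom B$ taking $\Br^0(C/K)$ to
$B_0$ if and only if $B_0$ is a quotient of $E(K)$ and $B/B_0$ is
cyclic.
\end{corollary}

\begin{proof}
  The conditions are necessary by~(\ref{brseq}). If they hold, then a
  surjection $E(K) \to B_0$ extends to a surjection
  $E(K) \oplus \Z \to B$, and we apply Theorem~\ref{thm:subgroups}(i)
  to the kernel.
\end{proof}

\begin{corollary}
\label{cor:jac}
Let $p$ be a prime. O'Neil's question has a positive answer for all
torsors under $E$ of $p$-power period if and only if $E(K) = pE(K)$. It
has a positive answer for all torsors under $E$ if and only if
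$E(K)=0$.
\end{corollary}

\begin{proof}
  If $C$ has period $n$ and $E(K) = nE(K)$, then $\Br^0(C/K) = 0$, and
  so $m(C)=k$. Suppose instead that $E(K)$ has a character $\varphi$ of
  order $p$. We apply Theorem~\ref{thm:subgroups}(i) to the kernel of
  $(P,j) \mapsto \varphi(P) + j/p^2$. This gives torsors of $p$-power
  period with $k=p$ and $m(C) = p^2$. Finally, if $E(K) \neq 0$ then
  such a character exists for some $p$, by the Mordell--Weil theorem.
\end{proof}

The two theorems are proved at the end of Section~\ref{sec:glob}.

\section{Choosing the local conditions}
\label{sec:loc}

For $v$ a place of $K$ and $x,y \in H^1(K_v,E[n])$ we put
\[ \Ob_v(x) = \inv_v \Ob(x) \qquad \text{and} \qquad
(x,y)_v = \inv_v(x \cup y). \]
We use the same notation for global classes, restriction to $K_v$ being
understood. By local duality \cite[I, Sections 2 and 3]{Mi}, the
pairing $(~,~)_v$ is symmetric and non-degenerate.

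Let $S_0$ consist of the infinite places, the primes dividing $n$, and
the primes of bad reduction for $E$. For $v \notin S_0$ the unramified
subgroup $U_v \subset H^1(K_v,E[n])$ is equal to $\kappa(E(K_v))$, and
is its own orthogonal complement. So $\Ob_v$ vanishes on $U_v$, and
\begin{equation}
\label{shift}
\Ob_v(x+u) = \Ob_v(x) + (x,u)_v
\end{equation}
for all $x \in H^1(K_v,E[n])$ and $u \in U_v$.

\begin{lemma}
\label{lem:local}
Let $v \notin S_0$ and $q \,\|\, n$. Let $\psi : U_v \to \cyc{q}$ be a
surjective homomorphism, and let $c \in \cyc{q}$. Then there exists
$x \in H^1(K_v,E[n])$ with $\Ob_v(x) = c$ and $(x,u)_v = \psi(u)$ for
all $u \in U_v$. The image of $x$ in $H^1(K_v,E)$ has order $q$.
\end{lemma}

\begin{proof}
  The pairing identifies $H^1(K_v,E[n])/U_v = H^1(K_v,E)[n]$ with the
  dual of $U_v$. This proves the last statement, and shows that some
  class $x_0$ induces $\psi$. Replacing $x_0$ by one of its primary
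  components, we may suppose that $q x_0 = 0$. Then $\Ob_v(x_0)$ is
  killed by both $q^2$ and $n$, and so lies in $\cyc{q}$. Since $\psi$
  is surjective, (\ref{shift}) shows that we may take $x = x_0 + u$ for
  a suitable $u \in U_v$.
\end{proof}

The local obstruction can therefore be chosen freely, and it remains to
see which characters of $E(K)$ take the form $\psi \circ \kappa$. We
fix an isomorphism between the group of roots of unity in $\Kbar$ and
$\Q/\Z$, and write the Weil pairing additively, as
\[ \langle~,~\rangle_q : E[q] \times E[q] \to \cyc{q}. \]
For the rest of this section $q$ is a power of a prime $p$, and
$L = K(E[q])$. For $g \in G_L$ and $T \in E[q]$ we define a character of
$E(K)$ by
\[ \varphi_{g,T}(P) = \langle gR - R, T \rangle_q,
\qquad \text{where } qR = P. \]
This does not depend on the choice of $R$. It is additive in $g$, and
so $\Phi_T = \{ \varphi_{g,T} : g \in G_L \}$ is a subgroup of
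$\Hom(E(K),\cyc{q})$.

\begin{definition}
  A character of $E(K)$ is \emph{$q$-admissible} if it belongs to
  $\Phi_T$ for some $T \in E[q]$ of order $q$.
\end{definition}

In particular the zero character is $q$-admissible, as is any multiple
of a $q$-admissible character. We write $\kappa_q$ for the Kummer map
with values in $H^1(K,E[q])$. The kernel of restriction from this group
to $\Hom(G_L,E[q])$ is $H^1(\Gal(L/K),E[q])$. By Sah's lemma, the
kernel is killed by $\lambda-1$ whenever some element of $G_K$ acts on
$E[q]$ as the scalar $\lambda$.

\begin{lemma}
\label{lem:orders}
Suppose that $E(K)$ has positive rank, and that some element of $G_K$
acts on $E[q]$ as $-1$. Then there is a $q$-admissible character of
each order dividing $q/p$.
\end{lemma}

\begin{proof}
  We may assume that $p^2 \mid q$. Let $P$ have order $q$ in
  $E(K)/qE(K)$. Then $(q/p^2) \kappa_q(P)$ is not killed by $2$, and so
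  its restriction to $G_L$ is non-zero. We may therefore choose
  $g \in G_L$ so that $\kappa_q(P)(g)$ has order at least $q/p$. There
  is a point $T$ of order $q$ for which
  $\langle \kappa_q(P)(g), T \rangle_q$ has the same order. The
  required characters are multiples of $\varphi_{g,T}$.
\end{proof}

\begin{lemma}
\label{lem:index}
Let $T \in E[q]$, and let $e$ and $f$ be integers. Suppose that $e$
kills $H^1(\Gal(L/K),E[q])$, and that the subgroup generated by the
Galois conjugates of $T$ contains $fE[q]$. Then $\Phi_T$ contains
$ef \Hom(E(K),\cyc{q})$.
\end{lemma}

\begin{proof}
  Suppose that $P \in E(K)$ is killed by every character in $\Phi_T$.
  The image of $G_L$ under $\kappa_q(P)$ is a $G_K$-submodule of $E[q]$
  orthogonal to $T$. It is therefore orthogonal to all conjugates of
  $T$, and so is killed by $f$. It follows that $ef \kappa_q(P) = 0$,
  that is, $ef P \in qE(K)$. Thus every character in
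  $ef \Hom(E(K),\cyc{q})$ vanishes on the annihilator of $\Phi_T$. The
  lemma follows by duality for the finite group $E(K)/qE(K)$.
\end{proof}

The next proposition has no hypothesis on the Galois representation.
Lemma~\ref{lem:index} deals with characters that vanish on the torsion
subgroup, and we reduce to that case by using a homothety.

\begin{proposition}
\label{prop:adm}
A character of $E(K)$ of $p$-power order is $q$-admissible for every
sufficiently large power $q$ of $p$.
\end{proposition}

\begin{proof}
  By a theorem of Bogomolov \cite{Bo}, there exists $h \ge 1$ such that
  every scalar in $1 + p^h \Z_p$ is induced on $T_pE$ by an element of
  $G_K$. We also fix $\sigma \in G_K$ that does not act on $T_pE$ as a
  scalar. For instance, Frobenius at a good prime $v \nmid p$ of degree
  one has this property, since its characteristic polynomial has prime
  constant term, and so has distinct roots.

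  Let $\varphi$ be the given character, and choose $s \ge 1$ with
  $E(K)[p^\infty] \subset E[p^s]$. Since the Weil pairing is
  non-degenerate, there are an integer $b$ and a point $T_0$ of order
  $p^s$ such that
  \[ \varphi(P) = \langle bP, T_0 \rangle_{p^s} \qquad
  \text{for all } P \in E(K)[p^\infty]. \]
  The lifts of $T_0$ form an open subset of $T_pE$, so one of them, say
  $t$, is not an eigenvector for $\sigma$. We choose $d \ge 0$ with
  $p^d T_pE \subset \Z_p t + \Z_p \sigma t$, and put $r = d+h$.

  Now let $q = p^a$, where $a \ge 2r+s$ and $p^{a-r} \varphi = 0$. Let
  $T$ be the image of $t$ in $E[q]$. It has order $q$, and
  Lemma~\ref{lem:index} gives
  \begin{equation}
  \label{contains}
  p^r \Hom(E(K),\cyc{q}) \subset \Phi_T.
  \end{equation}
  Let $\gamma \in G_K$ act on $T_pE$ as $\lambda = 1 + b p^{a-r}$, and
  put $g = \gamma^{p^r}$. Since $2(a-r) \ge a+s$, this element acts on
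  $E[p^{a+s}]$ as $1 + bq$. In particular $g \in G_L$. If
  $P \in E(K)[p^\infty]$ and $qR = P$, then $gR - R = bP$. The
  compatibility of the Weil pairings then gives
  \[ \varphi_{g,T}(P) = \langle bP, T \rangle_q
  = \langle bP, T_0 \rangle_{p^s} = \varphi(P). \]
  So $\varphi - \varphi_{g,T}$, which has $p$-power order, vanishes on
  the torsion subgroup of $E(K)$.

  For arbitrary $P \in E(K)$, again with $qR=P$, we have
  \[ gR - R = (1 + \lambda + \ldots + \lambda^{p^r-1})(\gamma R - R). \]
  The first factor is divisible by $p^r$, because
  $\lambda \equiv 1 \pmod{p^r}$. So $\varphi_{g,T}$, like $\varphi$, is
  killed by $p^{a-r}$. Their difference factors through a free abelian
  group, and is therefore $p^r$ times a homomorphism
  $E(K) \to \cyc{q}$. By~(\ref{contains}) it belongs to $\Phi_T$, and
  hence so does $\varphi$.
\end{proof}

\section{Global constructions}
\label{sec:glob}

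We return to an arbitrary integer $n \ge 2$, and abbreviate
$\langle~,~\rangle_n$ as $\langle~,~\rangle$. Let $\Omega$ be the field
generated over $K$ by all points $R \in E(\Kbar)$ with $nR \in E(K)$. It
is a finite Galois extension of $K$, containing $K(E[n])$ and
unramified outside $S_0$. The restriction of any
$\eta \in H^1(K,E[n])$ to $G_\Omega$ is a $G_K$-equivariant
homomorphism, and so $\eta(g)$ is well defined for $g \in G_\Omega$.

For a finite set of places $S \supset S_0$, let $H_S$ be the finite
subgroup of $H^1(K,E[n])$ consisting of the classes unramified outside
$S$. It contains $H^1(\Gal(\Omega/K),E[n])$. We use Poitou--Tate
duality \cite[I, Theorem 4.10]{Mi} in the following form: the image of
\[ H_S \to \bigoplus_{v \in S} H^1(K_v,E[n]) \]
is its own orthogonal complement under the sum of the local pairings.

\begin{lemma}
\label{lem:aux}
Let $x_v \in H^1(K_v,E[n])$ for $v \in S$. Suppose that
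$g_1, \ldots, g_r \in G_\Omega$ and $T_1, \ldots, T_r \in E[n]$ satisfy
\begin{equation}
\label{balance}
\sum_{v \in S} (x_v,\eta)_v + \sum_{i=1}^r \langle \eta(g_i), T_i \rangle = 0
\qquad \text{for all } \eta \in H_S.
\end{equation}
Then there are distinct primes $w_1, \ldots, w_r \notin S$, splitting
completely in $\Omega$, and a class
$\xi \in H_{S \cup \{w_1, \ldots, w_r\}}$, such that $\xi$ restricts to
$x_v$ at each $v \in S$, and
\begin{equation}
\label{atw}
(\xi,u)_{w_i} = \langle u(\Fr_{w_i}), T_i \rangle
\qquad \text{for all } u \in U_{w_i}.
\end{equation}
\end{lemma}

\begin{proof}
  The restrictions to $G_\Omega$ of the elements of $H_S$ cut out an
  extension $\Omega'/\Omega$, which is finite and Galois over $K$. By
  the Chebotarev density theorem we may choose the $w_i$ so that
  $\Fr_{w_i}$ agrees with $g_i$ on $\Omega'$. Then $w_i$ splits
  completely in $\Omega$. Let $x_{w_i}$ be any local class that pairs
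  with $U_{w_i}$ as in~(\ref{atw}).

  Put $S' = S \cup \{w_1, \ldots, w_r\}$. Inside
  $\bigoplus_{v \in S'} H^1(K_v,E[n])$, let $I$ be the image of
  $H_{S'}$, and let $U = \bigoplus_i U_{w_i}$. The orthogonal
  complement of $I + U$ is $I \cap U^\perp$, and this is the image of
  $H_S$. By~(\ref{balance}) the family $(x_v)_{v \in S'}$ is orthogonal
  to that image. It therefore belongs to $I+U$. Since adding an element
  of $U_{w_i}$ to $x_{w_i}$ does not affect~(\ref{atw}), the lemma
  follows.
\end{proof}

Lemma~\ref{lem:aux} gives no information about the individual
obstructions $\Ob_{w_i}(\xi)$. We remove them by applying it a second
time. The point is that the correction can be made using a single
further prime.

\begin{proposition}
\label{prop:global}
Let $x_v \in H^1(K_v,E[n])$ for $v \in S$, and suppose that
\begin{enumerate}
\item $\sum_{v \in S} (x_v,\eta)_v = 0$ for all
  $\eta \in H^1(\Gal(\Omega/K),E[n])$, and
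\item $\sum_{v \in S} \Ob_v(x_v) = 0$.
\end{enumerate}
Then there exists $\xi \in H^1(K,E[n])$, restricting to $x_v$ at each
$v \in S$, such that $\Ob_v(\xi) = 0$ and $(\xi,\kappa(P))_v = 0$ for all
$v \notin S$ and all $P \in E(K)$.
\end{proposition}

\begin{proof}
  Let $T_1,T_2$ be a basis for $E[n]$. As $g_1$ and $g_2$ run over
  $G_\Omega$, the maps
  \[ \eta \mapsto \langle \eta(g_1),T_1 \rangle
  + \langle \eta(g_2),T_2 \rangle \]
  form a group of characters of $H_S$, with common kernel
  $H^1(\Gal(\Omega/K),E[n])$. So every character vanishing on this
  subgroup is of this form. By (i) we may therefore apply
  Lemma~\ref{lem:aux} with $r=2$. Let $w_1,w_2$ and $\xi_1$ be the
  resulting primes and class, and put $S' = S \cup \{w_1,w_2\}$.

  There is a unique $T \in E[n]$ with
  $\langle T,T_i \rangle = -\Ob_{w_i}(\xi_1)$ for $i=1,2$. Let
  $\chi_i : G_{w_i} \to \Z/n\Z$ be the unramified homomorphism sending
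  $\Fr_{w_i}$ to $1$, and put $y_i = \chi_i T \in U_{w_i}$.
  By~(\ref{shift}) and~(\ref{atw}) we have
  \begin{equation}
  \label{fixed}
  \Ob_{w_i}(\xi_1 + y_i) = 0 \qquad \text{for } i=1,2.
  \end{equation}

  For $\eta \in H^1(K_{w_i},E[n]) = \Hom(G_{w_i},E[n])$, the class
  $y_i \cup \eta$ is the cup product of $\chi_i$ with the homomorphism
  $\tau \mapsto \langle T, \eta(\tau) \rangle$, regarded as an element
  of $H^1(K_{w_i},\mu_n)$. Taking cup product with $\chi_i$, and then
  the invariant, defines a character of the finite group
  $\Hom(G_{w_i},\cyc{n})$. Every such character is evaluation at an
  element of $G_{w_i}$. So there exists $\tau_i \in G_{w_i}$ such that
  \[ (y_i,\eta)_{w_i} = \langle T, \eta(\tau_i) \rangle
  \qquad \text{for all } \eta \in H^1(K_{w_i},E[n]). \]
  Since $w_1$ and $w_2$ split completely in $\Omega$, the element
  $g = \tau_1 \tau_2$ belongs to $G_\Omega$. As the same point $T$
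  appears for $i=1$ and $i=2$, we obtain
  \[ (y_1,\eta)_{w_1} + (y_2,\eta)_{w_2} + \langle \eta(g),T \rangle = 0
  \qquad \text{for all } \eta \in H_{S'}. \]
  Lemma~\ref{lem:aux} now applies to $S'$ with $r=1$. It gives a prime
  $w_3$, splitting completely in $\Omega$, and a class
  $\xi_2 \in H_{S' \cup \{w_3\}}$ that is trivial at each place in $S$
  and restricts to $y_i$ at $w_i$ for $i=1,2$.

  We put $\xi = \xi_1 + \xi_2$. It restricts to $x_v$ at each $v \in S$.
  Outside $S' \cup \{w_3\}$ both $\xi$ and $\kappa(P)$ are unramified,
  so the required invariants vanish there. At $w_1$, $w_2$ and $w_3$ the
  class $\kappa(P)$ is trivial, by definition of $\Omega$. The
  obstruction vanishes at $w_1$ and $w_2$ by~(\ref{fixed}). Finally
  $\sum_v \Ob_v(\xi) = 0$ by the reciprocity law, and so (ii) shows
  that it also vanishes at $w_3$.
\end{proof}

We satisfy the hypotheses of Proposition~\ref{prop:global} by using
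each local character twice, with opposite signs.

\begin{proposition}
\label{prop:realise}
For $1 \le i \le r$ let $q_i \,\|\, n$, let $\varphi_i$ be a
$q_i$-admissible character of $E(K)$, and let $c_i \in \cyc{q_i}$. Then
the subgroup
\[ N = \{ (P,j) \in E(K) \oplus \Z : \varphi_i(P) + j c_i = 0
\text{ for all } i \} \]
occurs in period $n$.
\end{proposition}

\begin{proof}
  Adding further indices with $\varphi_i = 0$ and $c_i=0$, we may assume
  that every $q \,\|\, n$ is among the $q_i$. We write
  $\varphi_i = \varphi_{g_i,T_i}$, where $g_i$ acts trivially on
  $E[q_i]$ and $T_i$ has order $q_i$. By the Chebotarev density theorem
  there are $2r$ distinct primes $v_i^\pm \notin S_0$ such that the
  Frobenius elements at $v_i^+$ and $v_i^-$ both agree with $g_i$ on
  $\Omega$. Let $S$ be the union of $S_0$ with these primes.

  Let $\pi_i : E[n] \to E[q_i]$ be multiplication by $n/q_i$. This is a
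  split surjection of Galois modules. The prime $v = v_i^\pm$ splits
  completely in $K(E[q_i])$, and so
  \[ \psi_v(u) = \pm \langle (\pi_i u)(\Fr_v), T_i \rangle_{q_i} \]
  defines a surjection $U_v \to \cyc{q_i}$. By Lemma~\ref{lem:local}
  there is a class $x_v$ inducing $\psi_v$, with $\Ob_v(x_v) = \pm c_i$.
  For $v \in S_0$ we put $x_v=0$.

  Condition (ii) of Proposition~\ref{prop:global} is clear. If
  $\eta \in H^1(\Gal(\Omega/K),E[n])$, then $\eta$ is unramified at
  $v = v_i^\pm$, and
  \begin{equation}
  \label{pair}
  (x_v,\eta)_v = \pm \langle (\pi_i \eta)(g_i), T_i \rangle_{q_i}.
  \end{equation}
  These terms cancel in pairs, and so (i) holds too. Let $\xi$ be the
  class given by that proposition, and $C$ the corresponding torsor.
  The period of $C$ divides $n$. By Lemma~\ref{lem:local} it is
  divisible by each $q_i$, and so it is equal to $n$.

  We may take $\eta = \kappa(P)$ in~(\ref{pair}), in which case
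  $\pi_i \eta = \kappa_{q_i}(P)$. It follows that the Brauer class
  $\xi \cup \kappa(P) + j \Ob(\xi)$ has invariant
  $\pm (\varphi_i(P) + j c_i)$ at $v_i^\pm$, and invariant $0$ at every
  other place. An element of $\Br(K)$ is determined by its invariants,
  and so $N(\xi) = N$ by~(\ref{defN}).

  The curve $C$ has no point over the completion at $v_1^+$, and there
  are infinitely many choices for this prime. A given curve has points
  over all but finitely many completions. So we obtain infinitely many
  curves, no two of which are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
  The subgroup $N$ is the intersection of the kernels of finitely many
  characters $(P,j) \mapsto \varphi_i(P) + j c_i$, where the $i$th
  character has order a power of a prime $p_i$ dividing the index of
  $N$.

  (i) If $q$ is a sufficiently large power of $p_i$, then
  $c_i \in \cyc{q}$, and $\varphi_i$ is $q$-admissible by
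  Proposition~\ref{prop:adm}. So Proposition~\ref{prop:realise} applies
  whenever $n$ is divisible by a sufficiently large power of each
  $p_i$.

  (ii) We saw in Section~\ref{sec:ob} that the condition is necessary.
  For the converse it suffices, by Proposition~\ref{prop:realise}, to
  show that if $q \,\|\, n$ then every homomorphism $E(K) \to \cyc{q}$
  is $q$-admissible. Let $p$ be the prime dividing $q$. Some element of
  $G_K$ acts as $-1$ on $E[p]$, and its $q$th power acts as $-1$ on
  $E[q]$. Since $E[p]$ is irreducible, Nakayama's lemma shows that the
  conjugates of any point $T$ of order $q$ generate $E[q]$. We may thus
  take $e=2$ and $f=1$ in Lemma~\ref{lem:index}. Since $q$ is odd, this
  gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triples}]
  Let $E$ be as in the last sentence of the theorem. For each prime
  $p \mid m$, let $k_p$, $m_p$ and $n_p$ be the $p$-parts of $k$, $m$
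  and $n$. By~(\ref{nec}) we have $p \mid k$, and so $m_p/k_p$ divides
  $n_p/p$. By Lemma~\ref{lem:orders} there is an $n_p$-admissible
  character $\varphi_p$ of order $m_p/k_p$. We apply
  Proposition~\ref{prop:realise} to the characters
  \[ \lambda_p(P,j) = \varphi_p(P) + j/m_p. \]
  For each curve $C$ obtained, the sum of the $\lambda_p$ identifies
  $\Br(C/K)$ with $\cyc{m}$, and $\Br^0(C/K)$ with its subgroup of
  index $k$. So $C$ has period $n$ and index $nk$. Since every prime
  factor of $m$ divides $k$, an element of $\cyc{m}$ that generates the
  quotient of order $k$ must itself have order $m$. Therefore
  $m(C) = m$.

  It remains to show that such a curve $E$ exists. Let $E_0$ be the
  curve $y^2 = x^3-x$, and let $v$ and $v'$ be primes of $K$ above $3$
  and $5$. There are infinitely many $t \in K$ with valuation $-1$ at
  both $v$ and $v'$. For these, $d = t^3-t$ has odd valuation at both
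  primes. By Northcott's theorem $E_0$ has only finitely many torsion
  points of degree at most $2$ over $K$, so we may choose $t$ such that
  $(t,\sqrt{d})$ has infinite order. Then the quadratic twist
  $E : dy^2 = x^3-x$ has positive rank. The curve $E_0$ has good
  reduction at $v$ and $v'$, and $K(\sqrt{d})/K$ is ramified there.
  Given $p$, at least one of these primes does not divide $p$, and some
  element of its inertia group acts on $T_pE$ as $-1$.
\end{proof}

\section{Examples}
\label{sec:ex}

We take $K = \Q$, and use the labels in Cremona's tables \cite{Cr}.

The curve $y^2 = x^3 - 225x$ is the quadratic twist of $y^2 = x^3-x$ by
$15$. The point $P = (25,100)$ has infinite order, since $2P$ has
$x$-coordinate $289/16$. By the argument just given, this one curve
serves as the Jacobian for every triple $(k,m,n)$ in
Theorem~\ref{thm:triples}. In particular it has infinitely many torsors
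of period $4$ and index $8$, all of whose lifts have obstruction of
order $4$. By Corollary~\ref{cor:pairs}, no counterexample to O'Neil's
question has smaller period. Taking $k=p$ and $m=n=p^a$ shows that the
ratio $m(C)/k$ can be arbitrarily large.

Next let $E$ be the curve 37a1, with equation $y^2+y = x^3-x$. The
group $E(\Q)$ is infinite cyclic, generated by $P = (0,0)$, and the mod
$p$ representation is surjective for all $p$; see \cite[5.5.6]{Se}. So
for odd $n \ge 3$, every subgroup of $\Z^2$ containing $n\Z^2$ occurs in
period $n$. For $n=9$ the possibilities are as follows, where a list of
integers stands for the product of cyclic groups of those orders.
\[ \begin{array}{c|cccccccccc}
\Br(C/\Q)   & 1 & 3 & 9 & 3 & 3,3 & 3,9 & 9 & 9 & 3,9 & 9,9 \\
\Br^0(C/\Q) & 1 & 3 & 9 & 1 & 3   & 9   & 3 & 1 & 3   & 9   \\ \hline
\text{index}& 9 & 9 & 9 & 27 & 27 & 27  & 27 & 81 & 81 & 81 \\
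m(C)        & 1 & 1 & 1 & 3 & 3   & 3   & 9 & 9 & 9   & 9
\end{array} \]
Only the seventh column has $m(C) \neq k$. It arises from the subgroup
\[ N = \{ (iP,j) : 3i + j \equiv 0 \!\! \pmod{9} \}. \]
Here the class $3D-P$ contains a rational divisor of degree $27$,
although the obstruction $\delta(D+iP) = (3i+1) \delta(D)$ has order $9$
for every $i$.

Finally, the curves 11a2 and 11a3 are isogenous, with Mordell--Weil
groups $0$ and $\Z/5\Z$ respectively. By Corollary~\ref{cor:jac},
O'Neil's question has a positive answer for every torsor under the
first curve. By Theorem~\ref{thm:subgroups}(i), the second curve has
counterexamples of period $5^a$ for every sufficiently large $a$. So
the answer is not invariant under isogeny.

\begin{remark}
  The torsors in these examples are specified by cohomology classes,
  ramified at primes supplied by the Chebotarev density theorem. We
  have not computed equations for them.
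\end{remark}

\begin{thebibliography}{99}

\bibitem{Bo}
F.A. Bogomolov, Sur l'alg\'ebricit\'e des repr\'esentations
$\ell$-adiques, \emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{290}
(1980), 701--703.

\bibitem{CaV}
J.W.S. Cassels, Arithmetic on curves of genus 1, V. Two
counter-examples, \emph{J. London Math. Soc.} \textbf{38} (1963),
244--248.

\bibitem{CK}
M. Ciperiani and D. Krashen, Relative Brauer groups of genus 1 curves,
\emph{Israel J. Math.} \textbf{192} (2012), 921--949.

\bibitem{CS}
P.L. Clark and S. Sharif, Period, index and potential Sha,
\emph{Algebra Number Theory} \textbf{4} (2010), 151--174.

\bibitem{Cr}
J.E. Cremona, \emph{Algorithms for modular elliptic curves}, second
edition, Cambridge University Press, 1997.

\bibitem{CFOSS}
J.E. Cremona, T.A. Fisher, C. O'Neil, D. Simon and M. Stoll, Explicit
$n$-descent on elliptic curves, I. Algebra, \emph{J. reine angew.
Math.} \textbf{615} (2008), 121--155.

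\bibitem{Li}
S. Lichtenbaum, The period-index problem for elliptic curves,
\emph{Amer. J. Math.} \textbf{90} (1968), 1209--1223.

\bibitem{Mi}
J.S. Milne, \emph{Arithmetic duality theorems}, second edition,
BookSurge, 2006.

\bibitem{NSW}
J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number
fields}, second edition, Springer, 2008.

\bibitem{ON}
C. O'Neil, The period-index obstruction for elliptic curves,
\emph{J. Number Theory} \textbf{95} (2002), 329--339.

\bibitem{Se}
J.-P. Serre, Propri\'et\'es galoisiennes des points d'ordre fini des
courbes elliptiques, \emph{Invent. Math.} \textbf{15} (1972), 259--331.

\bibitem{SN}
X. Shang and C. Niu, Counterexamples to O'Neil's period-index problem
on elliptic curves, preprint, 2026, arXiv:2608.29288.

\bibitem{Sh}
S. Sharif, Period and index of genus one curves over global fields,
\emph{Math. Ann.} \textbf{354} (2012), 1029--1047.

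\bibitem{St}
J. Stix, On the period-index problem in light of the section
conjecture, \emph{Amer. J. Math.} \textbf{132} (2010), 157--180.

\bibitem{Za}
Yu.G. Zarhin, Noncommutative cohomology and Mumford groups,
\emph{Mat. Zametki} \textbf{15} (1974), 415--419.

\end{thebibliography}

\end{document}
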